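\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Bl}{\mathcal{B}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{\bf Convolutions with full support and\\ the smallest generators by disjoint unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that every subset of an $n$-element set is a disjoint union of at most $k$ members of a family $\G$, and write $n=kq+r$ with $0\leq r<k$. We prove that
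$$
|\G|\geq (k+r)2^{q}-k
$$
for every $k$ and all $n\geq n_{0}(k)$, and we find the cases of equality. This settles the conjecture of Frein--L\'ev\^eque--Seb\H{o} for large $n$, where it was known, by the work of Ellis--Sudakov, when $k=2$ or $k$ divides $n$. When the $k$ parts are taken from $k$ separate families, we obtain the sharp bound for all $n\geq k$.
\end{abstract}

\section{Introduction}

We identify the points of the cube $\{0,1\}^{n}$ with the subsets of $[n]=\{1,\ldots,n\}$. Throughout the paper $n\geq k\geq 2$ and
\begin{align*}
n=kq+r,\qquad 0\leq r<k.
\end{align*}
The convolution of $f_{1},\ldots,f_{k}:\{0,1\}^{n}\to\mathbb{R}$ at a point $X\subseteq[n]$ is
\begin{align*}
f_{1}*\cdots*f_{k}(X):=\sum_{A_{1}\sqcup\cdots\sqcup A_{k}=X}f_{1}(A_{1})\cdots f_{k}(A_{k}),
\end{align*}
where the sum runs over ordered partitions of $X$ into $k$ possibly empty parts.

A family $\G$ of nonempty subsets of $[n]$ \emph{generates} $X$ if $X$ is a disjoint union of at most $k$ members of $\G$. It is a \emph{$k$-generator} if it generates every $X\subseteq [n]$. For an example, split $[n]$ into blocks $V_{1},\ldots,V_{k}$ of sizes $q$ or $q+1$, and take all nonempty sets that lie inside one block. We call such a family \emph{canonical}. It has $(k+r)2^{q}-k$ members.

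We prove two theorems. The first one is about $k$ different functions, and the second one is about a single family.

\begin{theorem}\label{conv}
For any $n\geq k\geq 2$, if $f_{1}*\cdots*f_{k}$ has no zeros on $\{0,1\}^{n}$, then
\begin{align}\label{main}
\sum_{j=1}^{k}|\operatorname{supp}f_{j}|\geq (k+r)2^{q}.
\end{align}
The bound is attained for all such $n$ and $k$.
\end{theorem}

\begin{theorem}\label{stab}
For any $k\geq 2$ and $\varepsilon>0$ there is $\delta>0$ such that the following holds for all sufficiently large $n$. If $\G$ generates at least $(1-\delta)2^{n}$ sets and $|\G|\leq(k+r+\delta)2^{q}$, then $|\G\triangle\F|\leq\varepsilon2^{q}$ for some canonical family $\F$.
\end{theorem}

The main application is the following exact result (see Section~\ref{exact}).

\begin{corollary}\label{fls}
For any $k\geq 2$ there is $n_{0}(k)$ such that for $n\geq n_{0}(k)$ every $k$-generator satisfies
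\begin{align}\label{conj}
|\G|\geq(k+r)2^{q}-k,
\end{align}
with equality only for the canonical families.
\end{corollary}

Frein, L\'ev\^eque and Seb\H{o}~\cite{FLS} conjectured (\ref{conj}) for all $n\geq k$, and proved it for $n\leq 3k$ and in some individual cases. For $k=2$ it is the disjoint version of a question of Erd\H{o}s. Ellis~\cite{E} proved $|\G|\geq(1-o(1))k2^{n/k}$ for fixed $k$. Ellis and Sudakov~\cite{ES} proved (\ref{conj}) for large $n$ when $k=2$, and when $k$ divides $n$. If $r\neq 0$, then $k2^{n/k}$ is smaller than $(k+r)2^{q}$ by a constant factor, so for $k\geq 3$ these results do not give even the leading term of the minimum. Corollary~\ref{fls} covers all $k$ and all residues $r$. We do not prove (\ref{conj}) for $n<n_{0}(k)$.

\section{The proof of the theorems}

Counting the $k$-tuples of parts in Theorem~\ref{conv} gives only $k2^{n/k}$. To get more, one has to show that a family whose size is not a power of two wastes some of its tuples. The inequality which expresses this has two separate equality cases, at the sizes $2^{q}$ and $2^{q+1}$.

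Ivanisvili~\cite{I} proved a convolution inequality with several equality cases by passing to dual coordinates through the formula
\begin{align}\label{legendre}
\ln x=\min_{b\in\mathbb{R}}\,(b+e^{-b}x-1).
\end{align}
We apply (\ref{legendre}) to the number of generated sets, and we let $b$ depend on a partition whose parts are revealed in a random order. This splits the problem into separate inequalities, one for each family of parts, in which the dual variables are ours to choose. The random order comes from Radhakrishnan's proof of Br\'egman's theorem~\cite{R}, and our $e^{-b}$ is the usual likelihood of a point process.

\subsection{Dual coordinates}\label{dualsec}

In this subsection and the next one, $\G$ is any finite collection of subsets of $[n]$. Empty sets and repetitions are allowed, and different copies of a set count as different members. Let $\Omega$ be a nonempty family of subsets of $[n]$. For each $X\in\Omega$ fix a set $\Pa(X)$ of exactly $k$ pairwise disjoint members of $\G$ with union $X$. We call them the \emph{parts} of $X$.

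A subcollection $\Cl\subseteq\G$ is a \emph{cluster} if there is $\Bl$, with $\Cl\subseteq\Bl\subseteq\G$, such that every $X\in\Omega$ satisfies one of the following:
\begin{itemize}
\item[(a)] exactly one part of $X$ lies in $\Bl$, and this part lies in $\Cl$;
\item[(b)] no part of $X$ lies in $\Cl$, and at least two parts lie in $\Bl$.
\end{itemize}

Fix a cluster $\Cl$ and let $X$ be uniformly distributed on the whole cube. We say that $\Cl$ is \emph{present} if $X\in\Omega$ and (a) holds. Set
\begin{align*}
s:=2^{-q}|\Cl|,\qquad \mu:=\PP(\text{present}),\qquad \eta:=1-\mu.
\end{align*}
When $\Cl$ is present, let $B$ be the part of $X$ in $\Cl$. Order the parts of $X$ uniformly at random, and let $Y$ be the union of those which precede $B$. Given $X$, a point of $X\setminus B$ belongs to $Y$ with probability $1/2$. Two such points both belong to $Y$ with probability at least $1/3$.

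A \emph{weight} is a function $w:\Cl\times\{0,1\}^{n}\to[0,\infty)$. Put $Z(y):=2^{-q}\sum_{A\in\Cl}w(A,y)$ and
\begin{align*}
\sigma(w):=\E\big[\ln 2-1+Z(Y)-\ln w(B,Y);\ \text{present}\big]+\frac{\eta}{2}\max_{y}Z(y),
\end{align*}
where $\E[\,\cdot\,;\text{present}]$ is the integral over the event that $\Cl$ is present.

\begin{lemma}\label{dual}
Let $\Cl_{1},\ldots,\Cl_{\ell}$ be disjoint clusters which together contain all parts of all $X\in\Omega$, and let $\pi:=2^{-n}|\Omega|$. Then for any weights $w_{1},\ldots,w_{\ell}$ on these clusters
\begin{align*}
\pi\big((k+r)\ln2+\ln\pi\big)\leq\sum_{j=1}^{\ell}\sigma(w_{j}).
\end{align*}
\end{lemma}

\begin{proof}
We can assume that the right hand side is finite. Let $\Bl_{j}$ be the collection associated with $\Cl_{j}$. For $\Q\subseteq\G$ and $0\leq t<1$ define
\begin{align*}
\lambda(A,t,\Q):=\frac{2^{-q}\,w_{j}(A,\bigcup\Q)}{1-t}\qquad\text{if } A\in\Cl_{j}\text{ and }\Q\cap\Bl_{j}=\emptyset,
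\end{align*}
and $\lambda(A,t,\Q):=0$ otherwise. Let $\Lambda(t,\Q):=\sum_{A\in\G}\lambda(A,t,\Q)$. Give the parts $A$ of $X\in\Omega$ independent uniform times $\tau_{A}\in[0,1)$, let $\Pa_{t}$ be the set of parts with $\tau_{A}<t$, and set
\begin{align*}
b(X,\tau):=\int_{0}^{1}\Lambda(t,\Pa_{t})\,dt-\sum_{A\in\Pa(X)}\ln\lambda(A,\tau_{A},\Pa_{\tau_{A}}).
\end{align*}
The parts determine $X$. Listing them in the order of their times, we see that $\sum_{X\in\Omega}\E_{\tau}e^{-b(X,\tau)}$ is at most
\begin{align*}
\sum_{A_{1},\ldots,A_{k}\in\G}\ \int_{0<t_{1}<\cdots<t_{k}<1}\ \prod_{i=1}^{k}\lambda(A_{i},t_{i},\Q_{i})\exp\Big(-\int_{t_{i-1}}^{t_{i}}\Lambda(t,\Q_{i})\,dt\Big)\,dt_{1}\cdots dt_{k},
\end{align*}
where $t_{0}=0$ and $\Q_{i}=\{A_{1},\ldots,A_{i-1}\}$. The last factor, summed over $A_{k}$, is minus the derivative in $t_{k}$ of its exponential, so its integral in $t_{k}$ is at most $1$. Repeating this for $i=k-1,\ldots,1$ we find that the whole expression is at most $1$. Now use (\ref{legendre}) with $x=|\Omega|$ and $b=b(X,\tau)$, and average over $X\in\Omega$ and $\tau$. This gives
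\begin{align}\label{avg}
\pi\ln|\Omega|\leq 2^{-n}\sum_{X\in\Omega}\E_{\tau}\,b(X,\tau).
\end{align}

Consider the contribution of one cluster to $\E_{\tau}b(X,\tau)$. In case (a), let $Y_{t}$ be the union of the parts other than $B$ with times less than $t$. It is independent of $\tau_{B}$, and $Y_{\tau_{B}}$ has the law of $Y$. The contribution equals
\begin{align*}
\E_{\tau}\left[\int_{0}^{\tau_{B}}\frac{Z(Y_{t})}{1-t}\,dt-\ln\frac{2^{-q}w(B,Y_{\tau_{B}})}{1-\tau_{B}}\right]
=q\ln2-1+\E\big[Z(Y)-\ln w(B,Y)\,\big|\,X\big].
\end{align*}
In case (b), the probability that $\Pa_{t}\cap\Bl=\emptyset$ is at most $(1-t)^{2}$, so the contribution is at most $\frac12\max Z$. Thus the cluster adds at most $\mu(q-1)\ln2+\sigma(w)$ to the right hand side of (\ref{avg}). The numbers $\mu$ of all the clusters add up to $k\pi$. Since $\ln|\Omega|=n\ln2+\ln\pi$ and $n-k(q-1)=k+r$, the lemma follows.
\end{proof}

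\subsection{One cluster}

The next lemma is the main step. It holds in every dimension.

\begin{lemma}\label{local}
There is an absolute constant $c>0$ such that every cluster has a weight $w$ with
\begin{align*}
\sigma(w)\leq s\ln2-c\,\mu(\eta+d),\qquad\text{where}\quad d:=\min\{|s-1|,|s-2|\}.
\end{align*}
\end{lemma}

\begin{proof}
Write $D(w):=\sigma(w)-s\ln2$. The constant weights $1$ and $1/2$ give
\begin{align*}
D(1)&=(1-\ln2)\mu(s-1)-(\ln2-\tfrac12)\eta s,\\
D(\tfrac12)&=(\ln2-\tfrac12)\mu(2-s)-(\ln2-\tfrac14)\eta s.
\end{align*}
The second identity proves the lemma for $s\geq2$. The first one proves it for $s\leq1$, because then $\mu\eta\leq\mu(1-s)+\eta s$. From now on $1<s<2$. One of the two constant weights has $D\leq d-\eta/6$. Therefore it is enough to find a weight with
\begin{align}\label{goal}
D(w)\leq-c_{0}d
\end{align}
for an absolute constant $c_{0}>0$, and then to take the best of the three weights.

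Call a point $i\in[n]$ \emph{heavy} if $\PP(\text{present},\ i\in B)>3/10$, and \emph{light} otherwise. In each case below we choose a set $S\subseteq[n]$. The sets $A\cap S$ with $A\in\Cl$ are called \emph{traces}. For each trace select one member of $\Cl$ with this trace, taking the trace itself if it belongs to $\Cl$, and call this member \emph{primary}. The other members are \emph{secondary}.

We can assume that $\Cl$ has no repetitions. Indeed, the argument below uses only that $B\in\Cl$ is one of the parts of $X$, and in both of our applications the members of a cluster are distinct; so we include this in the definition of a cluster. Then every secondary $A$ contains a point $z(A)\notin S$. Let $h(y)$ be the number of secondary $A$ with $z(A)\in y$. For a light point $z$ we have
\begin{align*}
\PP(\text{present},\ z\in X\setminus B)\geq\tfrac12-\eta-\tfrac3{10}.
\end{align*}
Hence, if $S$ contains all the heavy points,
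\begin{align}\label{hit}
\E[h(Y);\text{present}]\geq\Big(\frac1{10}-\frac\eta2\Big)\cdot\#\{\text{secondary members}\}.
\end{align}

\medskip
\noindent\emph{Case 1: there are at most $q$ heavy points.} Let $S$ be a set of size $q$ containing all of them. Suppose there are $a2^{q}$ primary and $\theta2^{q}$ secondary members. Then $a\leq1$, $a+\theta=s$, and $\theta\geq d>0$. Call a member \emph{crowded} if another member has the same trace. If the crowded members have $\alpha2^{q}$ different traces, then $\alpha\leq\theta$, and the number of crowded members is $(\alpha+\theta)2^{q}$.

Take parameters $0<\kappa,\omega\leq1$ such that
\begin{align}\label{budget}
\omega=1\qquad\text{or}\qquad 2\theta(\omega^{-1}-\omega)\leq a-\tfrac12.
\end{align}
Set $w(A,y)=0$ if $A\cap y\neq\emptyset$, and otherwise
\begin{align*}
w(A,y)=\begin{cases}
\kappa&\text{if $A$ is not crowded},\\
\kappa\omega&\text{if $A$ is crowded and }y\cap S=\emptyset,\\
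\kappa/\omega&\text{if $A$ is crowded and }y\cap S\neq\emptyset.
\end{cases}
\end{align*}
We claim that for all $y$
\begin{align}\label{Z1}
Z(y)\leq\kappa\big(a-\alpha+\omega(\alpha+\theta)-\omega2^{-q}h(y)\big).
\end{align}
This is clear if $\omega=1$ or $y\cap S=\emptyset$. Otherwise let $i\in y\cap S$. Raising the weights of the crowded members adds at most $2\kappa\theta(\omega^{-1}-\omega)$ to $Z$. On the other hand, at least $(a-\frac12)2^{q}$ primary members contain $i$, and each of them has weight $0$ in place of a weight at least $\kappa$. So (\ref{Z1}) follows from (\ref{budget}).

Next we estimate $\ln w(B,Y)$. If $X\setminus B$ meets $S$, then $Y$ meets $S$ with probability at least $1/2$, so $\E[\ln w(B,Y)\,|\,X]\geq\ln\kappa$. If $X\setminus B$ does not meet $S$, then $B\cap S=X\cap S$. In this situation $w(B,Y)$ is $\kappa$ or $\kappa\omega$, and the second value requires $X\cap S$ to be the trace of a crowded member, an event of probability $\alpha$. Thus
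\begin{align}\label{L1}
\E[-\ln w(B,Y);\text{present}]\leq-\mu\ln\kappa-\alpha\ln\omega.
\end{align}
To remove $\alpha$, observe that
\begin{align*}
a-\alpha+\omega(\alpha+\theta)=a+(2\omega-1)\theta+(1-\omega)(\theta-\alpha)
\quad\text{and}\quad \kappa(1-\omega)\leq-\ln\omega.
\end{align*}
Combining this with (\ref{hit}), (\ref{Z1}) and (\ref{L1}) we obtain $D(w)\leq N-\eta M$, where
\begin{align*}
N&=C(\kappa)+(\kappa-\ln2)(a-\tfrac12)+\theta g(\kappa,\omega),&
M&=\ln\tfrac{2}{\kappa}-1+\tfrac\kappa2\big(a-(1-\omega)\theta\big),\\
C(\kappa)&=\tfrac\kappa2-1-\ln\kappa+\tfrac12\ln2,&
g(\kappa,\omega)&=\kappa(1.9\,\omega-1)-\ln(2\omega).
\end{align*}
It remains to choose $\kappa$ and $\omega$. We will use $C(0.765)<-0.003$ and $C(0.86)<-0.0726$.

If $a\leq1/2$, take $\omega=1$ and $\kappa=0.765$. Then $g(\kappa,1)<-0.004$, so $N<-0.003$ and
\begin{align*}
N-M=(\tfrac\kappa2-\ln2)a+\theta g(\kappa,1)<-0.004\,s.
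\end{align*}
Since $0\leq\eta\leq1$, we get $D(w)<-0.003$.

If $a>1/2$, let $\omega_{0}\in(0,1)$ be the solution of $2\theta(\omega_{0}^{-1}-\omega_{0})=a-\frac12$, and take $\omega=\max\{\omega_{0},0.7\}$. Then (\ref{budget}) holds. There are three ranges.
\begin{itemize}
\item[(i)] For $\omega_{0}\geq0.77$ take $\kappa=0.765$. Then
\begin{align*}
N=C(\kappa)+\theta\big[2(\kappa-\ln2)(\omega^{-1}-\omega)+g(\kappa,\omega)\big].
\end{align*}
The expression in square brackets is convex in $\omega$. It is less than $-0.001$ at $\omega=0.77$ and at $\omega=1$. Hence $N<-0.003$.

\item[(ii)] For $0.7<\omega_{0}<0.77$ take $\kappa=0.86$. The function $g(\kappa,\cdot)$ is convex, and it is less than $-0.0336$ at both $0.7$ and $0.77$. Also $\theta\geq0.68(a-\frac12)$. Since $a\leq 1$,
\begin{align*}
N\leq-0.0726+(0.1669-0.68\cdot0.0336)(a-\tfrac12)<-0.0005.
\end{align*}

\item[(iii)] For $\omega_{0}\leq0.7$ take $\kappa=1$. Then
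\begin{align*}
N=-(1-\ln2)(1-a)-(\ln1.4-0.33)\theta\leq-0.006\,d.
\end{align*}
\end{itemize}
In all three ranges $M>0$. Indeed, $\omega^{-1}-\omega\geq2(1-\omega)$, so $a-(1-\omega)\theta\geq\frac34a+\frac18>\frac12$. In (i) and (ii) this gives $M>\ln\frac2\kappa-1+\frac\kappa4>0$. In (iii) we have $1-a<\theta\leq a-\frac12$, so $a>\frac34$ and $M>\ln2-1+\frac{11}{32}>0$. This proves (\ref{goal}) in Case 1.

\medskip
In the remaining cases there are at least $q+1$ heavy points. If there are exactly $q+1$, let $S$ be the set of all of them. Otherwise let $S$ consist of $q+2$ heavy points. Let $m$ be the proportion of subsets of $S$ which are not traces. Notice that $m>1/2$ when $|S|=q+2$. Let $H$ be the event that $\Cl$ is present and $X\cap S$ is not a trace. Then
\begin{align}\label{miss}
\PP(H)\geq m-\eta,\qquad\text{and}\qquad (X\setminus B)\cap S\neq\emptyset\ \text{ on } H.
\end{align}
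We will also need the function $\psi(s):=\ln(2s)-s\ln2$, which satisfies
\begin{align}\label{psi}
\psi(s)\leq\psi(1/\ln2)<0.05967.
\end{align}

\medskip
\noindent\emph{Case 2: $m\geq0.34$.} Let $p_{A}:=\PP(B=A\,|\,\text{present})$, and let $p(y)$ be the sum of $p_{A}$ over the $A\in\Cl$ disjoint from $y$. Set $w(A,y)=2^{q}p_{A}/p(y)$ if $A\cap y=\emptyset$ and $p_{A}>0$, and $w(A,y)=0$ otherwise. Then $Z\leq1$. We always have $p(y)\leq1$, and $p(y)\leq7/10$ if $y$ meets $S$. Using (\ref{miss}) and $-\sum p_{A}\ln p_{A}\leq\ln(s2^{q})$ we get
\begin{align*}
\sigma(w)\leq\mu\ln(2s)+\frac\eta2-\frac{m-\eta}{2}\ln\frac{10}{7}.
\end{align*}
Since $\frac12+\frac12\ln\frac{10}7<\ln2$, it follows that $D(w)\leq\psi(s)-0.17\ln\frac{10}7<-0.0009$.

\medskip
\noindent\emph{Case 3: $m<0.34$.} Now $|S|=q+1$ and $S$ contains all the heavy points. This time let the number of secondary members be $\theta2^{q+1}$, and put $x:=m-\theta$. Then $s=2(1-x)$, so $x>0$ and $d\leq 2x$. Define
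\begin{align*}
K_{1}:=\frac{1/2+\theta}{m+\theta}\geq1,\qquad K_{2}:=\frac{1-x}{1/4+\theta}\geq1.
\end{align*}
Set $w(A,y)=0$ if $A\cap y\neq\emptyset$, and otherwise
\begin{align*}
w(A,y)=\begin{cases}
K_{1}/s&\text{if $|y\cap S|=1$ and $(A\cup y)\cap S$ is not a trace},\\
K_{2}/s&\text{if }|y\cap S|\geq2,\\
1/s&\text{in all other cases}.
\end{cases}
\end{align*}
Put $\bar h:=2^{-q-1}h(y)$. If $y\cap S=\emptyset$, then $(1-x)Z(y)\leq1-x-\bar h$. If $|y\cap S|=1$, then at most $2^{q}$ primary members avoid $y$, and at most $m2^{q+1}$ of them have the raised weight, so
\begin{align*}
(1-x)Z(y)\leq\tfrac12+(K_{1}-1)m+K_{1}(\theta-\bar h)\leq1-x-\bar h.
\end{align*}
If $|y\cap S|\geq2$, then $(1-x)Z(y)\leq K_{2}(\frac14+\theta-\bar h)\leq1-x-\bar h$. Thus $Z(y)\leq1-\bar h/(1-x)$ for all $y$.

We always have $s\,w(B,Y)\geq1$. For $X$ in the event $H$, the set $(X\setminus B)\cap S$ has either one point or at least two. Accordingly, $s\,w(B,Y)$ equals $K_{1}$ with probability at least $1/2$, or equals $K_{2}$ with probability at least $1/3$. So with $\beta:=\min\{\frac12\ln K_{1},\frac13\ln K_{2}\}$, estimates (\ref{hit}) and (\ref{miss}) give
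\begin{align*}
D(w)\leq\psi(s)-\beta m-\frac{\theta}{10(1-x)}-\eta\left(\ln(2s)-\frac12-\beta-\frac{\theta}{2(1-x)}\right).
\end{align*}
We will use the elementary inequality $\ln K\geq2(K-1)/(K+1)$ for $K\geq1$. As $\theta,x<0.34$, it implies $\frac13\ln(1+4\theta)\geq0.79\,\theta\geq\frac{\theta}{2(1-x)}$. Since $K_{2}=2s/(1+4\theta)$, the expression multiplying $\eta$ is at least $\frac23\ln(2s)-\frac12$. This is positive because $2s>2.64$. Therefore (\ref{goal}) will follow from the two inequalities
\begin{align}
\frac m2\ln K_{1}+\frac\theta{10}&\geq\psi(s)+10^{-4}x,\label{one}\\
\frac m3\ln K_{2}&\geq\psi(s)+10^{-4}x.\label{two}
\end{align}
Here $\psi(s)=\ln(1-x)+2x\ln2\leq0.39\,x$.

The left hand side of (\ref{one}) is at least
\begin{align*}
\frac{m(1/2-m)}{1/2+m+2\theta}+\frac{\theta}{10}.
\end{align*}
For $m\leq1/8$ this is at least $\frac37m\geq\frac37x$, because $\theta<m$. For $1/8\leq m\leq0.34$ the AM--GM inequality bounds it from below by
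\begin{align*}
\sqrt{\frac{m(1/2-m)}{5}}-\frac{1/2+m}{20}.
\end{align*}
This function is concave, and it exceeds $0.062$ at both ends of the interval. Together with (\ref{psi}) this proves (\ref{one}).

For (\ref{two}) fix $x$. The left hand side is $\frac13(x+\theta)\ln\frac{1-x}{1/4+\theta}$. Its second derivative in $\theta$ has the sign of $x-\theta-\frac12<0$, so it is enough to consider $\theta=0$ and $\theta=0.34-x$. At $\theta=0$ we use $-(1-\frac x3)\ln(1-x)\geq x$ and get
\begin{align*}
\frac x3\ln\big(4(1-x)\big)-\psi(s)\geq\Big(1-\frac43\ln2\Big)x>0.07\,x.
\end{align*}
At $\theta=0.34-x$ the left hand side is at least $\frac{0.34}{3}\ln\frac1{0.59}>0.05979$, and (\ref{psi}) applies. This proves (\ref{two}), and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conv}]
Let $\Cl_{j}$ be the support of $f_{j}$, and let $\G$ be the formal disjoint union of $\Cl_{1},\ldots,\Cl_{k}$. Every $X\subseteq[n]$ has a partition with one part in each $\Cl_{j}$. Take $\Omega$ to be the whole cube. Then each $\Cl_{j}$ consists of distinct sets and is a cluster, with $\Bl=\Cl_{j}$. Lemmas~\ref{dual} and~\ref{local} give $(k+r)\ln2\leq\sum_{j}2^{-q}|\Cl_{j}|\ln2$, which is (\ref{main}).
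\end{proof}

\begin{remark}
Equality in \textup{(\ref{main})} holds when $f_{j}$ is the indicator function of the family of all subsets of the block $V_{j}$. The blocks of sizes $q$ and $q+1$ are the two equality cases $s=1$ and $s=2$ of Lemma~\textup{\ref{local}}.
\end{remark}

\subsection{Passing to a single family}

We now prove Theorem~\ref{stab}. Suppose it fails for some $k$ and $\varepsilon$. Then along a sequence $n\to\infty$, with $r$ fixed, there are families $\G$ of size at most $(k+r+o(1))2^{q}$ which generate all but $o(2^{n})$ sets, and which differ from every canonical family in more than $\varepsilon2^{q}$ members. Below, the constants in $O(\cdot)$ depend only on $k$.

We have $|\G|^{k}=O(2^{n})$, and at most $(|\G|+1)^{k-1}=o(2^{n})$ sets are unions of fewer than $k$ members. So for all but $o(2^{n})$ sets $X$ we can fix a partition $\Pa(X)$ into exactly $k$ members of $\G$. Our task is to find the clusters.

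\medskip
\noindent\emph{Step 1: approximate blocks.} This step is a variant of the sampling argument of Alon and Frankl~\cite{AF}, which was brought to this problem in~\cite{E}. Let $\W$ be the family of all sets $X\setminus A$ with $A\in\Pa(X)$, so that $|\W|\leq|\G|^{k-1}$. Put $L:=\lceil\sqrt n\,\rceil$ and $u:=n^{4/5}$, and choose $W_{1},\ldots,W_{L}\in\W$ independently and uniformly. For $A\in\G$ let $U(A)$ be the complement of the union of those $W_{l}$ which are disjoint from $A$. Then $A\subseteq U(A)$, and $U$ takes at most $2^{L}$ values.

Fix $A$, and let $p_{i}$ be the proportion of $W\in\W$ which contain $i$ and are disjoint from $A$. We have
\begin{align*}
\E\sum_{W\in\W:\ W\cap A=\emptyset}|W\cap U(A)|=|\W|\sum_{i=1}^{n}p_{i}(1-p_{i})^{L}\leq\frac{n|\W|}{L}.
\end{align*}
Summing over $A$, we can fix $W_{1},\ldots,W_{L}$ so that
\begin{align*}
\sum_{X}\sum_{A\in\Pa(X)}|(X\setminus A)\cap U(A)|=O(2^{n}\sqrt n).
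\end{align*}
Call $X$ \emph{regular} if $\Pa(X)$ is defined and all $A,A'\in\Pa(X)$ satisfy
\begin{gather*}
|(X\setminus A)\cap U(A)|\leq u,\qquad |U(A)|\geq q-u,\\
|X\cap U(A)\cap U(A')|\geq\tfrac12|U(A)\cap U(A')|-u.
\end{gather*}
All but $o(2^{n})$ sets are regular. For the first condition this is Markov's inequality. The second one fails for at most $2^{L+q-u}$ members $A$, and hence for at most $2^{L+q-u}|\G|^{k-1}=o(2^{n})$ sets $X$. By Hoeffding's inequality and a union bound over the pairs of values of $U$, the third one fails for at most $4^{L}e^{-2u^{2}/n}2^{n}=o(2^{n})$ sets.

Let $A,A'$ be different parts of a regular $X$. Each point of $X$ lies outside $A$ or outside $A'$. Hence $|X\cap U(A)\cap U(A')|\leq2u$, and so $|U(A)\cap U(A')|\leq6u$. Since $n=kq+O(1)$, the $k$ sets $U(A)$, $A\in\Pa(X)$, have size $q+O(u)$ and cover all but $O(u)$ points. In particular, there is $K=K(k)$ such that for every part $A$ of a regular $X$
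\begin{align}\label{compl}
\Big|U(A)\,\triangle\,\Big([n]\setminus\bigcup_{A'\in\Pa(X)\setminus\{A\}}U(A')\Big)\Big|\leq Ku.
\end{align}

\medskip
\noindent\emph{Step 2: the clusters.} Fix $\gamma>0$, small in terms of $k$ and $\varepsilon$. We choose sets $T\subseteq[n]$, called centers, one at a time. A member $A$ is \emph{covered} if $|U(A)\triangle T|\leq Ku$ for some center $T$. Suppose that more than $\gamma2^{n}$ regular sets have an uncovered part, and select one such part in each. At least $\gamma2^{n}/|\G|^{k-1}$ of these sets have the same remaining $k-1$ parts. Their selected parts are all different, and by (\ref{compl}) one new center, of size $q+O(u)$, covers them all. So the process stops after at most $|\G|^{k}/(\gamma2^{n})=O(1/\gamma)$ steps. Let $\Omega$ be the family of regular sets all of whose parts are covered. Then $\pi=2^{-n}|\Omega|\geq1-2\gamma$ for large $n$.

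Pass to a subsequence along which the number of centers is constant and all the ratios $|T\triangle T'|/n$ converge. Keep one center from each class of centers at mutual distance $o(n)$. Now there is a fixed $0<\rho\leq1$ such that different centers satisfy $|T\triangle T'|\geq\rho n$. Every covered member $A$ satisfies $|U(A)\triangle T|=o(n)$, uniformly in $A$, for exactly one center $T$, and we put $A$ into $\Cl_{T}$. Let
\begin{align*}
\Bl_{T}:=\Big\{A\in\G:\ |U(A)\cap T|\geq\frac{\rho n}{4k}\Big\}.
\end{align*}

For large $n$ we have $\Cl_{T}\subseteq\Bl_{T}$, and $\Cl_{T}$ is a cluster. Indeed, let $X\in\Omega$. If a part of $X$ lies in $\Cl_{T}$, then every other part $A$ has $|U(A)\cap T|=o(n)$, so (a) holds. Otherwise every part $A$ has $|U(A)\triangle T|\geq(\rho-o(1))n$. Both sets have size $q+o(n)$, so $|T\setminus U(A)|\geq(\rho/2-o(1))n$. All but $o(n)$ of these points lie in the sets $U(A')$ of the other parts. Thus for every part $A$ there is a different part in $\Bl_{T}$, and (b) holds.

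\medskip
\noindent\emph{Step 3: the blocks.} Apply Lemmas~\ref{dual} and~\ref{local} to the clusters $\Cl_{T}$, and denote their parameters by $s_{T},\mu_{T},d_{T}$. Since $\sum s_{T}\leq k+r+o(1)$, for large $n$ we obtain
\begin{align*}
\sum_{T}\mu_{T}(1-\mu_{T}+d_{T})=O(\gamma),\qquad\text{while}\qquad\sum_{T}\mu_{T}=k\pi=k-O(\gamma).
\end{align*}
So the clusters with $\mu_{T}\leq1/2$ contribute $O(\gamma)$ to the second sum, and every other cluster has $\mu_{T}=1-O(\gamma)$ and $d_{T}=O(\gamma)$. It follows that there are exactly $k$ clusters of the second kind, say $\Cl_{1},\ldots,\Cl_{k}$, and
\begin{align*}
|\Cl_{j}|=(1+O(\gamma))2^{q+e_{j}},\qquad e_{j}\in\{0,1\}.
\end{align*}
The bound on $|\G|$ gives $\sum e_{j}\leq r$. At least $(1-O(\gamma))2^{n}$ sets $X$ have one part in each $\Cl_{j}$, which gives $\sum e_{j}\geq r$. Hence $\sum e_{j}=r$, and the partitions of these sets $X$ make up all but an $O(\gamma)$ proportion of $\Cl_{1}\times\cdots\times\Cl_{k}$.

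Choose $A_{j}\in\Cl_{j}$ independently and uniformly. By the last sentence, these sets are pairwise disjoint with probability $1-O(\gamma)$, and each point $i$ belongs to their union with probability at least $\frac12-O(\gamma)\geq\frac13$. For each $i$ select an index $j$ with $\PP(i\in A_{j})\geq\frac1{3k}$, and put $i$ into $V_{j}$. By independence,
\begin{align*}
\frac{1}{3k}\,\PP(A_{j}\not\subseteq V_{j})\leq\PP(A_{1},\ldots,A_{k}\text{ are not pairwise disjoint})=O(\gamma).
\end{align*}
Thus $\Cl_{j}$ contains at least $(1-O(\gamma))2^{q+e_{j}}$ subsets of $V_{j}$, and so $|V_{j}|\geq q+e_{j}$. Both sides add up to $n$, so $|V_{j}|=q+e_{j}$ for all $j$. The canonical family $\F$ with blocks $V_{1},\ldots,V_{k}$ therefore satisfies $|\G\triangle\F|=O(\gamma)2^{q}$. For small $\gamma$ this is a contradiction, and Theorem~\ref{stab} is proved.

\subsection{The proof of Corollary~\ref{fls}}\label{exact}

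As in~\cite{ES}, the exact result follows from stability by counting the sets which are needed to replace the missing ones. Let $\G$ be a $k$-generator with $|\G|\leq(k+r)2^{q}-k$, where $k$ is fixed and $n\to\infty$. By Theorem~\ref{stab} there is a canonical family $\F$, with blocks $V_{1},\ldots,V_{k}$, such that $|\G\triangle\F|=o(2^{q})$. Let $\mathcal{M}_{j}$ be the family of nonempty subsets of $V_{j}$ which are not in $\G$. Put $m:=\sum_{j}|\mathcal{M}_{j}|$ and $\mathcal{E}:=\G\setminus\F$. Since $|\G|\leq|\F|$, we have
\begin{align*}
|\mathcal{E}|\leq m=o(2^{q}),
\end{align*}
and it is enough to show that $m=0$.

Fix $j$, and consider the $|\mathcal{M}_{j}|2^{n-|V_{j}|}$ sets $X$ with $X\cap V_{j}\in\mathcal{M}_{j}$. Partition each of them into at most $k$ members of $\G$. Some block $V_{l}$ contains none of the parts, because otherwise $X\cap V_{j}$ would be a part. So $X$ is of one of the following three types.
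\begin{itemize}
\item At least two parts lie in $\mathcal{E}$. There are at most $m^{2}(|\G|+1)^{k-2}=o(1)\,m\,2^{n-|V_{j}|}$ such sets.
\item At most one part lies in $\mathcal{E}$, and $l\neq j$. Then $X\cap V_{l}$ is empty or equals $A\cap V_{l}$ for some $A\in\mathcal{E}$. This accounts for a proportion at most $k(m+1)2^{-q}=o(1)$ of our sets.
\item At most one part lies in $\mathcal{E}$, and $l=j$. Since $X\cap V_{j}\neq\emptyset$, there is such a part $A$, and $A\cap V_{j}=X\cap V_{j}$. A given $A$ serves in this way for at most $2^{n-|V_{j}|-|A\setminus V_{j}|}$ sets.
\end{itemize}
Dividing by $2^{n-|V_{j}|}$ and summing over $j$ we get
\begin{align*}
m\leq o(1)\,m+\sum_{A\in\mathcal{E}}\ \sum_{j:\ A\cap V_{j}\in\mathcal{M}_{j}}2^{-|A\setminus V_{j}|}.
\end{align*}
If the inner sum has one term, it is at most $1/2$, because $A$ lies in no block. A generator contains all singletons, so every member of $\mathcal{M}_{j}$ has at least two points. Hence an inner sum with $t\geq2$ terms is at most $t\,4^{1-t}\leq1/2$. We conclude that $m\leq(\frac12+o(1))m$. For large $n$ this forces $m=0$, and so $\G=\F$.

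\end{document}
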